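\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{propos}[subsection]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\rf}{\mathfrak r}
\newcommand{\Sob}{\mathcal S}
\newcommand{\tG}{\tilde{\mathbf G}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of polynomial effective density]{A short proof of polynomial effective density\\ in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
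We give a short proof of the theorem of Lindenstrauss and Mohammadi on density, at a polynomial rate, of orbits of the Borel subgroup of $\SL_2(\R)$ in arithmetic quotients of $\SL_2(\C)$ and $\SL_2(\R)\times\SL_2(\R)$.

The only analytic input is exponential mixing. Margulis functions and the projection theorems of earlier proofs are replaced by two pigeonhole arguments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ratner's theorem~\cite{Ratner} describes the orbit closures of groups generated by unipotent elements, but gives no rate at which an orbit approaches the points of its closure. For horospherical groups a polynomial rate comes from mixing~\cite{KM}. Outside that case, the first polynomial rate for general orbits in a semisimple quotient is due to Lindenstrauss and Mohammadi~\cite{LM}. Their result has since been strengthened to equidistribution and extended to other groups~\cite{LMW,LMWY,Lin,LMY}, and there is a parallel theory for random walks~\cite{BH}.

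These works follow a common plan. One first shows that the orbit has a small positive dimension, then raises this dimension by a bootstrap, and finally applies the spectral gap. Each of them depends on a deep projection theorem: that of K\"aenm\"aki, Orponen, and Venieri~\cite{KOV}, which rests on Wolff's tangency estimates~\cite{Wolff}; that of Gan, Guo, and Wang~\cite{GGW}, which rests on decoupling; or a form of Bourgain's~\cite{Bourgain}, which rests on the discretized sum-product theorem. Here we prove the main theorem of~\cite{LM} without any such result, and without the bootstrap.

Let $G=\SL_2(\C)$ or $G=\SL_2(\R)\times\SL_2(\R)$. Let $H$ be the subgroup $\SL_2(\R)$, embedded diagonally in the second case, and let $P$ be the upper triangular subgroup of $H$. Let $\Gamma\subset G$ be an arithmetic lattice and $X=G/\Gamma$. A right invariant Riemannian metric on $G$ determines a distance $d_X$ on $X$ and a volume on each $H$-orbit. An $H$-orbit is \emph{periodic} if its volume is finite. We write $\inj(x)$ for the smaller of $1/2$ and the injectivity radius at $x$, and put
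\[
X_\eta=\{x\in X:\inj(x)\ge\eta\},\qquad B_P(e,T)=\{p\in P:\|p-I\|\le T\},
\]
where $\|\cdot\|$ is the largest absolute value of a matrix entry.

\begin{thm}\label{thm:main}
There are $\kappa,C_X>0$, depending only on $X$, with the following property. If $0<\delta<1/2$, $x_0\in X$, and
\[
T\ge\max\{\exp(C_X\delta^{-2}),\ \inj(x_0)^{-C_X}\},
\]
then at least one of these two statements is true.
\begin{enumerate}
\item Every $x\in X_{T^{-\kappa\delta}}$ satisfies $d_X\bigl(x,B_P(e,T^9).x_0\bigr)\le T^{-\kappa\delta}$.
\item There is a periodic orbit $Hx'$ with $\vol(Hx')\le T^\delta$ and $d_X(x',x_0)\le T^{-1}$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~1.1]{LM}, with the exponent $A$ there equal to $9$. Apart from textbook facts about Lie groups and arithmetic groups, the proof quotes only the mixing estimates~\eqref{eq:mix} and~\eqref{eq:horo}. The method has two limitations. It does not give equidistribution, and $\kappa$ depends on the spectral gap much less favorably than in~\cite{LM}.

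\subsection*{The main proposition}
Let
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_r=\begin{pmatrix}1&r\\0&1\end{pmatrix},
\]
viewed as elements of $H$, and let $\rf$ be the $\Ad(H)$-invariant complement of $\Lie(H)$ described in \S\ref{sec:notation}. We say that $x_0$ has \emph{many $(t,b)$-returns} if there is an $e^{-t}$-separated set $\Sigma\subset[0,1]$ with $\#\Sigma\ge e^{0.9t}$ such that, for all $r,r'\in\Sigma$,
\[
a_tu_{r'}x_0=h\exp(w)\,a_tu_rx_0
\]
for some $h\in H$ and $w\in\rf$ with $\|h\|\le2$ and $\|w\|\le b$.

We reverse the usual plan. Starting from a ball that the orbit misses, we produce many very close returns, and the closing lemma is used last. Below, $K\subset X$ is a compact set fixed in \S\ref{sec:nondiv}.

\begin{propos}[Main Proposition]\label{prop:main}
There are $\theta>0$ and $m,C_0\ge1$, depending only on $X$, with the following property. Let $x_0\in K$, let $R\ge2$ be an integer, put $t=400m\log R$, and assume that
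\begin{equation}\label{eq:RT}
t\le\log T\le(\log R)^2/C_0 .
\end{equation}
Suppose $B_P(e,T^8).x_0$ misses the ball $B(x,3R^{-\theta})$ for some $x\in X_{R^{-\theta}}$. Then $x_0$ has many $(t,T^{-3})$-returns.
\end{propos}

The proof, which is completed in \S\ref{sec:proof}, has three steps. We regard vectors $w\in\rf$ as quadratic polynomials. Under $a_t$ the value $w(0)$ is multiplied by $e^t$. A \emph{slice} of the orbit at $y$ is the set of small $w\in\rf$ for which $\exp(w)y$ lies on the orbit, thickened along $H$.
\begin{enumerate}
\item Because a ball is missed, mixing forces the images of a slice under the maps $w\mapsto w(r)$ to have dimension at most $1-\theta$ (\S\ref{sec:mixing} and Lemma~\ref{lem:good}). This holds \emph{in every cube and at every scale} of a long range.
\item With so uniform a hypothesis, counting cubes is enough to show that the slice itself has dimension less than $1$ at all these scales. Hence most $r$ are far from the roots of all the polynomials in the slice (\S\ref{sec:proj}).
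\item Consequently, at a typical point of the orbit every $w$ in the slice has $|w(0)|$ not much smaller than $\|w\|$. So $a_{-t}$ brings nearby $H$-sheets closer together. Pulling back a cluster of nearby points, and pigeonholing at each step, we obtain the returns (\S\ref{sec:clusters}).
\end{enumerate}

\subsection*{Sources of the ideas}
From~\cite{LM} we take the maps $w\mapsto w(r)$, the magnification of a slice by $a_tu_r$, and the use of Venkatesh's argument~\cite[\S3]{Venkatesh}. The closing lemma follows the scheme of \cite[\S13]{EMV}, \cite{LMar}, and \cite[\S6]{LM}, with a shorter proof. Section~\ref{sec:nondiv} is the classical argument of Margulis and Dani; see~\cite{Dani}. Lemma~\ref{lem:roots} adapts the covering argument behind embedding theorems for sets of small Assouad dimension~\cite{OR,BGS}, and treats tangential and transversal roots separately, as is customary for restricted projections~\cite{FO,KOV}. The Assouad dimension of such projections is studied in~\cite{Fraser}. Step~(3) is similar in spirit to the entropy argument of Margulis and Tomanov~\cite{MT}. To our knowledge, the new points are the reversed plan and Lemmas~\ref{lem:drop} and~\ref{lem:pull}, which carry it out.

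\section{Notation and preliminaries}\label{sec:notation}

Implied constants, the meaning of ``large'' and ``small'', and the constant $C\ge1$, which may change from line to line, depend only on $X$. For $J\subset\R$ we write $|J|$ for its outer Lebesgue measure. For $g\in G$ we have $\|g^{-1}\|=\|g\|$ and $\|\Ad(g)\|\ll\|g\|^2$. In particular, $g$ acts on $X$ with Lipschitz constant $O(\|g\|^2)$.

\subsection*{Transversal vectors as polynomials}
Let $\rf=i\,\mathfrak{sl}_2(\R)$ if $G=\SL_2(\C)$, and $\rf=\mathfrak{sl}_2(\R)\oplus0$ otherwise. Then $\Lie(G)=\Lie(H)\oplus\rf$, and $\rf$ is a copy of $\mathfrak{sl}_2(\R)$ as a representation of $H$. We identify $w=(w_{ij})\in\mathfrak{sl}_2(\R)\simeq\rf$ with the polynomial
\[
w(r)=(\Ad(u_r)w)_{12}=w_{12}-2w_{11}r-w_{21}r^2 .
\]
Its coefficients identify $\rf$ with $\R^3$, and $\|w\|$ denotes the maximum norm in these coordinates. For $r\in[0,1]$, both $w$ and its derivative are at most $3\|w\|$ in absolute value. The action of $P$ is given by
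\begin{equation}\label{eq:action}
\bigl(\Ad(a_tu_s)w\bigr)(r)=e^t\,w(s+e^{-t}r).
\end{equation}
Let $v_s$ be the exponential of the constant polynomial $s$. The group $\{u_rv_s\}$ is the expanding horospherical subgroup of $a_t$ in $G$.

The map $(h,w)\mapsto h\exp(w)$ gives coordinates on $G$ near the identity. If $b$ is small and $w_1,w_2\in\rf$ have norm at most $b$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:BCH}
\exp(w_1)\exp(-w_2)=\exp\bigl(w_1-w_2+O(b\|w_1-w_2\|)\bigr)=h\exp(w).
\end{equation}
Here the error term lies in $\Lie(G)$, and $h\in H$, $w\in\rf$ satisfy $\|h-I\|\ll b^2$ and $\|w\|\ll b$.

\section{Nondivergence}\label{sec:nondiv}

\begin{propos}\label{prop:nondiv}
There is $0<c<1$ such that, whenever $\inj(y)\ge e^{-ct}$ and $\varepsilon>0$,
\[
|\{r\in[0,1]:\inj(a_tu_ry)<\varepsilon\}|\ll\varepsilon^c .
\]
\end{propos}

\begin{proof}
Since $\inj\le1/2$, the hypothesis makes $t$ large when $c$ is small. Passing to a commensurable lattice changes $\inj$ by a bounded factor. A product lattice may be treated one factor at a time, and a compact factor needs no argument. By the classification of arithmetic lattices in these groups~\cite[\S3]{Borel}, the following case remains. The group is $\SL_2(\F\otimes\R)$, where $\F$ is $\Q$ or a quadratic field, and $\Gamma$ is the stabilizer of $g_0\mathcal O_\F^2$ for some $g_0\in\GL_2(\F\otimes\R)$ whose determinant has norm $\pm1$.

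A point $y=g\Gamma$ corresponds to the lattice $\Delta=gg_0\mathcal O_\F^2$. Let $v$ be a shortest nonzero vector of $\Delta$, of length $\ell\ll1$. The transvection $v'\mapsto v'+\det(g_0)^{-1}\det(v,v')v$ preserves $\Delta$, so $\inj(y)\ll\ell^2$. By Minkowski's theorem $\Delta$ has a $\Z$-basis of vectors of length $\ll\ell^{-3}$. A nontrivial automorphism moves one of them by at least $\ell$, so $\inj(y)\gg\ell^4$.

For any vector $v$, let $|v|$ be the product of the Euclidean norms of its images under the embeddings $\F\to\C$. Let $\omega(y)$ be the minimum of $|v|$ on $\Delta\setminus\{0\}$. By Dirichlet's unit theorem $\omega(y)\asymp\ell^{[\F:\Q]}$. It therefore suffices to prove the estimate with $\omega(a_tu_ry)$ in place of $\inj(a_tu_ry)$.

In each $\F$-line of $\F\Delta$ choose a nonzero $v\in\Delta$ with $|v|$ least, and put $f_v(r)=|a_tu_rv|^2$. These are polynomials of degree at most $4$, and $\omega(a_tu_ry)^2=\min_vf_v(r)$. Looking at first coordinates gives $\max_{[0,1]}f_v\gg e^t|v|^2$, so this maximum is at least $1$ if $c$ is small. For different lines we have $f_vf_{v'}\ge1$, since the norm of $\det(v,v')$ is a nonzero integer.

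Thus the components $J$ of the sets $\{r\in[0,1]:f_v(r)<1\}$ are pairwise disjoint intervals, and $\sup_Jf_v=1$ on each. By Lagrange interpolation $|\{r\in J:f_v(r)<\varepsilon^2\}|\ll\varepsilon^{1/2}|J|$. Summing over $J$ finishes the proof.
\end{proof}

We fix a compact set $K=X_{\eta_0}$, with $\eta_0$ so small that
\begin{equation}\label{eq:K}
|\{r\in[0,1]:a_tu_ry\in K\}|\ge0.9\qquad\text{whenever }\inj(y)\ge e^{-ct}.
\end{equation}

\section{From a missed ball to small dimension}\label{sec:mixing}

Let $m_X$ be the invariant probability measure on $X$. Let $\Sob(f)$ be the largest supremum norm of the derivatives of $f$, along a basis of $\Lie(G)$, up to a fixed sufficiently high order. Exponential mixing provides $0<\kappa_0<1$ such that, for $f,f_1,f_2\in C_c^\infty(X)+\R$ and $h\in H$,
\begin{equation}\label{eq:mix}
\Bigl|\int f_1(hx)f_2(x)\,dm_X-\int f_1\,dm_X\int f_2\,dm_X\Bigr|\ll\|h\|^{-\kappa_0}\Sob(f_1)\Sob(f_2).
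\end{equation}
Moreover, for fixed $\varphi\in C_c^\infty(\R^2)$ of integral $1$, all $y\in K$, and all $t\ge0$,
\begin{equation}\label{eq:horo}
\Bigl|\iint\varphi(r,s)f(a_tu_rv_sy)\,dr\,ds-\int f\,dm_X\Bigr|\ll_\varphi e^{-\kappa_0t}\Sob(f).
\end{equation}
See \cite[\S2.4]{KM} for both estimates, and \cite[\S2]{KMi} for the dependence on $f$ in the second. They hold for reducible $\Gamma$ too, because $H$ projects onto each factor.

\begin{propos}\label{prop:thin}
There is $0<\theta<1/2$ such that the following holds for large $S$. Let $\rho\ge S^{-\theta}$, $x\in X_\rho$, and $y\in K$. Then
\[
\bigl|\{s\in[-4,4]:a_{\log S}u_rv_sy\notin B(x,\rho)\text{ for all }r\in[0,2]\}\bigr|\le S^{-3\theta}.
\]
\end{propos}

\begin{proof}
Take $f\ge0$ supported in $B(x,\rho)$ with $\int f\,dm_X=1$ and $\Sob(f)\ll\rho^{-C}$. For $1\le L\le S$ put
\[
\Phi(z)=\Bigl(1-\frac1L\int_0^Lf(u_rz)\,dr\Bigr)^2 .
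\]
Then $\Sob(\Phi)\ll(L/\rho)^C$. Expanding the square and using~\eqref{eq:mix} gives $\int\Phi\,dm_X\ll\rho^{-C}L^{-\kappa_0}$.

If $s$ belongs to the set in question, then $\Phi(a_{\log S}u_rv_sy)=1$ for all $r\in[0,1]$. Apply~\eqref{eq:horo} to $\Phi$, with some $\varphi\ge0$ that is positive on $[0,1]\times[-4,4]$. It shows that the set has measure $\ll\rho^{-C}(L^{-\kappa_0}+L^CS^{-\kappa_0})$. Now take $L=S^{\kappa_0/(2C)}$, and then take $\theta$ small.
\end{proof}

This value of $\theta$ is fixed from now on.

\section{A projection estimate by counting cubes}\label{sec:proj}

Let $S\ge2$ be an integer. An \emph{$S$-cube} is a half-open cube of the grid $S^{-j}\Z^3$ in $\rf$, for some $j\ge0$. Its \emph{children} are the $S^3$ cubes of the next grid that it contains. For a nonempty finite set $F\subset\rf$, define $\alpha_F(S)\in[0,3]$ by letting $S^{\alpha_F(S)}$ be the largest number of children of a single $S$-cube that meet $F$.

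We say that $F$ has \emph{thin projections at ratio $S$} if, for every $S$-cube $Q$, of side $\ell$ say, there is a set of $r\in[0,1]$ of measure at least $1/2$ for which $\{w(r):w\in F\cap Q\}$ is covered by at most $S^{1-\theta}$ intervals of length $\ell/S$.

For $w_0\in\rf$, $0<d\le1$, and $\sigma>0$, let $\mathcal N_F(w_0,d,\sigma)$ be the set of $r\in[0,1]$ for which some $w\in F$ satisfies
\[
d/2\le\|w-w_0\|\le d\qquad\text{and}\qquad|w(r)-w_0(r)|\le\sigma d .
\]

\begin{propos}\label{prop:proj}
There is an integer $m_0\ge1$ such that the following holds for large integers $R$. If $F$ has thin projections at the ratios $R,R^2,\dots,R^{m_0}$, then
\[
|\mathcal N_F(0,d,R^{-m_0})|\ll R^{-1}\qquad\text{for all }0<d\le1 .
\]
\end{propos}

Throughout this section
\[
\varepsilon=\theta/3,\qquad i=\lceil2/\varepsilon\rceil,\qquad k=\lceil(i+2)/\varepsilon\rceil,\qquad q=\lceil(k+1)/\varepsilon\rceil .
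\]
The first lemma says that a family of quadratic polynomials of dimension less than $1$ has few roots.

\begin{lemma}\label{lem:roots}
If $S$ is large and $\alpha_F(S)\le1-\varepsilon$, then $|\mathcal N_F(w_0,d,S^{-k})|\ll S^{-1}$ for all $w_0\in\rf$ and $0<d\le1$.
\end{lemma}

\begin{proof}
Let $E$ be the set of polynomials $(w-w_0)/d$, $w\in F$, whose norm lies in $[1/2,1]$. The ball of radius $d$ about $w_0$ meets at most $27$ of the $S$-cubes with side in $[d,Sd)$. Descending $j+1$ generations from these, we see that $E$ has an $S^{-j}$-dense subset $E_j$ with
\[
\#E_j\le27\,S^{(j+1)(1-\varepsilon)}\le27\,S^{j+1-j\varepsilon}.
\]

Put $\phi=S^{-i}$ and $\sigma=S^{-k}\le\phi$. If $r\in\mathcal N_F(w_0,d,\sigma)$, then $|f(r)|\le\sigma$ for some $f\in E$. We distinguish two cases according to the size of the derivative $f'(r)$.

Suppose $|f'(r)|\le4\phi$. Then some $g\in E_i$ has $|g(r)|\le4\phi$ and $|g'(r)|\le7\phi$. As $\|g\|\ge1/2$ and $\phi$ is small, this forces $|g''|\gg1$. So $r$ lies in an interval of length $O(\phi)$ determined by $g$.

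Suppose $|f'(r)|>4\phi$. Then some $g\in E_k$ has $|g(r)|\le4\sigma$ and $|g'(r)|\ge\phi$. For a given quadratic $g$, these two conditions define a set of measure at most $16\sigma/\phi$.

The total measure is therefore
\[
\ll\phi\,\#E_i+(\sigma/\phi)\,\#E_k\ll S^{1-i\varepsilon}+S^{i+1-k\varepsilon}\ll S^{-1}.\qedhere
\]
\end{proof}

To use this for an arbitrary set, we cut the set into pieces of dimension less than $1$. Each piece projects almost injectively, so thin projections bound its size.

\begin{lemma}\label{lem:drop}
If $S$ is large and $F$ has thin projections at ratio $S^q$, then
\[
\alpha_F(S^q)\le\max\{\alpha_F(S),1-\varepsilon\}-\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\max\{\alpha_F(S),1-\varepsilon\}$ and $N=\lceil S^\alpha/\lfloor S^{1-\varepsilon}\rfloor\rceil\le3S^{\alpha-1+\varepsilon}$. In every $S$-cube, color the children that meet $F$ with the colors $1,\dots,N$, using each color at most $S^{1-\varepsilon}$ times.

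Fix an $S^q$-cube $Q$ of side $\ell$. Choose one point of $F$ from each grid subcube of $Q$ of side $\ell S^{-q}$ that meets $F$; we must count the chosen points. Each lies in $q$ nested $S$-cubes, of sides $\ell S^{-1},\dots,\ell S^{-q}$. Sort the points by the sequence of colors of these cubes, and by the parities of the three grid coordinates of the smallest one. This gives at most $8N^q$ classes. Each class $F'$ is $\ell S^{-q}$-separated and has $\alpha_{F'}(S)\le1-\varepsilon$.

Call $w_0\in F'$ \emph{lonely at $r$} if $|w(r)-w_0(r)|>\ell S^{-q-k}$ for every other $w\in F'$. Apply Lemma~\ref{lem:roots} to $F'$ with $d=2^{-j}\ell$, $0\le j\le q\log_2S$. It shows that each $w_0$ is lonely outside a set of $r$ of measure $O(S^{-1}\log S)$, which is at most $1/4$.

So each $w_0$ is lonely on at least half of the set of parameters supplied for $Q$ by the thin projections hypothesis. By Fubini's theorem, that set contains an $r$ at which at least half of the points of $F'$ are lonely. An interval of length $\ell S^{-q}$ contains the values of at most $2S^k$ lonely points. Hence $\#F'\le4S^kS^{q(1-3\varepsilon)}$.

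For $S\ge32\cdot3^q$, the number of chosen points is thus at most
\[
32\cdot3^q\,S^{q(\alpha-1+\varepsilon)}S^{k+q(1-3\varepsilon)}\le S^{k+1+q(\alpha-2\varepsilon)}\le S^{q(\alpha-\varepsilon)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Let $j=\lceil3/\varepsilon\rceil$, $m_0=kq^j$, and $S=R^{q^j}$. Starting from $\alpha_F(R)\le3$ and applying Lemma~\ref{lem:drop} $j$ times, we get $\alpha_F(S)\le1-2\varepsilon$. Since $S^{-k}=R^{-m_0}$, Lemma~\ref{lem:roots} with $w_0=0$ gives the claim.
\end{proof}

\section{A closing lemma}\label{sec:closing}

Arithmeticity of $\Gamma$ means that there are a semisimple $\Q$-group $\tG\subset\SL_M$ and a surjective algebraic homomorphism $\pi:\tG(\R)\to G$, with compact kernel, such that $\Gamma$ is commensurable with $\pi(\tG(\Z))$.

Theorem~\ref{thm:main} for a finite cover of $X$ implies it for $X$. Indeed, lifting a point does not decrease its injectivity radius, and the covering map does not increase distances or volumes of orbits. We may therefore assume that $\Gamma$ is torsion free and is the isomorphic image under $\pi$ of a finite index subgroup $\tilde\Gamma\subset\tG(\Z)$. We write $\tilde\gamma\in\tilde\Gamma$ for the lift of $\gamma\in\Gamma$. The Cartan decomposition gives $\|\tilde\gamma\|\ll\|\gamma\|^C$.

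\begin{propos}\label{prop:closing}
There is $D\ge1$ such that the following holds for large $t$ and $0<b\le e^{-Dt}$. If $x_0\in K$ has many $(t,b)$-returns, then there is a periodic orbit $Hx'$ with
\[
\vol(Hx')\le e^{Dt}\qquad\text{and}\qquad d_X(x',x_0)\le e^{Dt}b .
\]
\end{propos}

We use a four dimensional real representation $W$ of $G$ and a vector $v_H\in W$. For $G=\SL_2(\C)$, let $W$ be the space of Hermitian $2\times2$ matrices, with $g.v=gvg^*$ and $v_H=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Otherwise let $W$ be the space of real $2\times2$ matrices, with $(g_1,g_2).v=g_1vg_2^{-1}$ and $v_H=I$. In both cases the stabilizer of $v_H$ is $H$. As $G$ preserves the determinant and $\det v_H\ne0$, the map
\begin{equation}\label{eq:chart}
\R\times\rf\to W,\qquad(\xi,w)\mapsto\xi\exp(w).v_H,
\end{equation}
is a local diffeomorphism at $(1,0)$.

Every real algebraic representation of $\tG$ embeds in a sum of copies of the regular representation, hence in a representation defined over $\Q$. After enlarging $M$ and choosing a $\tilde\Gamma$-invariant lattice, we may thus assume that $W$ is a direct summand of the representation $\R^M$ of $\tG(\R)$. Finally, fix a compact set $\mathfrak S\subset G$ that projects onto $K$.

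\begin{proof}[Proof of Proposition~\ref{prop:closing}]
Write $x_0=g\Gamma$ with $g\in\mathfrak S$, and $p_r=a_tu_r$. Let $\Sigma$ be the set of returns, and put $p=p_{r_0}$ for some fixed $r_0\in\Sigma$. For each $r\in\Sigma$ there are $\gamma_r\in\Gamma$ and $q_r=h\exp(w)$, with $\|h\|\le2$ and $\|w\|\le b$, such that
\begin{equation}\label{eq:gamma}
g\gamma_rg^{-1}=p_r^{-1}q_rp .
\end{equation}
Since $H$ fixes $v_H$, the vector $v=g^{-1}.v_H$ satisfies
\begin{equation}\label{eq:almost}
\|\gamma_r.v-v\|\ll e^tb,\qquad\text{and also}\quad\|\gamma_r\|\ll e^t .
\end{equation}

\smallskip\noindent\emph{The elements $\gamma_r$ do not all commute.}
Let $N$ be a large integer constant. Among the pairs $r<r'$ that are $N$ places apart in $\Sigma$, one has $N\le e^t(r'-r)\ll Ne^{0.1t}$. For this pair put $\gamma=g\gamma_r^{-1}\gamma_{r'}g^{-1}$. By~\eqref{eq:gamma},
\[
p\gamma p^{-1}=q_r^{-1}u_{e^t(r-r')}q_{r'} .
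\]
As the $q_r$ are bounded and $N$ is large, $\gamma\ne I$. Also $\|p\gamma p^{-1}\|\ll e^{0.1t}$.

Suppose all the $\gamma_s$, $s\in\Sigma$, commute. Then~\eqref{eq:gamma} gives $p_s\gamma p_s^{-1}=q_s(p\gamma p^{-1})q_s^{-1}$, which has norm $\ll e^{0.1t}$. In each simple factor of $G$, the upper right entry of this matrix yields
\[
|\gamma_{12}+(\gamma_{22}-\gamma_{11})s-\gamma_{21}s^2|\ll e^{-0.9t}\qquad\text{for all }s\in\Sigma .
\]
The first, middle, and last elements of $\Sigma$ are $\gg e^{-0.1t}$ apart. Interpolating at these three points shows that the three coefficients are $O(e^{-0.7t})$. Since the determinant is $1$, we get $\gamma^2=I+O(e^{-0.7t})$. But $\gamma$ fixes $x_0\in K$, so $\gamma^2=I$. This is impossible, as $\Gamma$ is torsion free.

\smallskip\noindent\emph{Finding $x'$.}
Let $Z\subset\R^M$ be the space of solutions of the linear system $(\tilde\gamma_r-I)z=0$, $r\in\Sigma$. The coefficients are integers of size at most $e^{Ct}$. Apply Cramer's rule to a nonzero minor of maximal order; its absolute value is at least $1$. This gives a basis $z_1,\dots,z_l$ of $Z$ consisting of integer vectors of norm at most $e^{Ct}$. In view of~\eqref{eq:almost}, it also gives a vector of $Z$ within $e^{Ct}b$ of $v$.

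Projecting that vector equivariantly to $W$, we find $v'\in Z\cap W$ with $\|v'-v\|\le e^{Ct}b$. If $D$ is large, then~\eqref{eq:chart} shows that $v'$ is a nonzero multiple of $g'^{-1}.v_H$ for some $g'\in G$ with $\|g'-g\|\le e^{Ct}b$. Put $x'=g'\Gamma$; it satisfies the required distance bound.

Let $H'=g'^{-1}Hg'$, and let $L\subset\tG(\R)$ be the pointwise stabilizer of $Z$. As $v'\in Z$, we have $\pi(L)\subset H'$. As $L$ is real algebraic and $\pi$ is proper, $\pi(L)$ is closed and has finitely many components. If it were a proper subgroup of $H'\simeq\SL_2(\R)$, it would be virtually solvable. The $\gamma_r$ would then generate a torsion free elementary Fuchsian group, and such a group is cyclic. By the first step, therefore, $\pi(L)=H'$.

\smallskip\noindent\emph{The volume of $Hx'$.}
For $y\in Hx'\cap K$ write $y=s\Gamma$ with $s\in\mathfrak S$, and choose $\gamma\in\Gamma$ with $s\gamma\in Hg'=g'H'$. Then $\tilde\gamma\in\pi^{-1}(\mathfrak S^{-1}g')L$. So $(\tilde\gamma z_1,\dots,\tilde\gamma z_l)$ is a tuple of integer vectors of norm $\ll e^{Ct}$, and there are at most $e^{Ct}$ possible tuples.

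If $y_1$ and $y_2$ give the same tuple, then $\gamma_1H'=\gamma_2H'$. This means $s_1^{-1}H=s_2^{-1}H$, so $y_2\in(H\cap\mathfrak S\mathfrak S^{-1})y_1$. Each tuple thus accounts for a bounded volume, and $\vol(Hx'\cap K)\le e^{Ct}$.

Now let $\Omega=B.x'$, where $B\subset H$ is compact. For $\tau$ large in terms of $\Omega$, the $H$-invariance of the volume and~\eqref{eq:K} give
\[
\vol(Hx'\cap K)\ge\int_0^1\vol\{y\in\Omega:a_\tau u_ry\in K\}\,dr\ge0.9\vol(\Omega).
\]
Hence $\vol(Hx')\le2e^{Ct}$. In particular the orbit is periodic.
\end{proof}

\section{Good points and clusters}\label{sec:clusters}

Fix an integer $m\ge\max\{4m_0,4/c\}$, with $m_0$ and $c$ as in Propositions~\ref{prop:proj} and~\ref{prop:nondiv}. In this section we assume the hypotheses of Proposition~\ref{prop:main}, with $C_0$ large. By~\eqref{eq:RT}, $R$ is then large. No implied constant below depends on $C_0$. Put
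\[
\rho=R^{-\theta},\qquad\lambda=R^{-m},\qquad\text{so that}\quad e^t=\lambda^{-400}\le T .
\]
Define a piece of the orbit and its thickening along $H$ by
\begin{align*}
Y_0&=\{a_su_rx_0:1\le e^s\le T^7,\ 0\le r\le1\},\\
Y&=\{hz:z\in Y_0,\ h\in H,\ \|h-I\|\le0.1\}.
\end{align*}
The thickened set still avoids a ball about $x$:
\begin{equation}\label{eq:avoid}
a_su_rY\cap B(x,2\rho)=\emptyset\qquad\text{if }|r|\le2\text{ and }R\le e^s\le T^8 .
\end{equation}
Indeed, for $h$ as above the upper left entry of $u_rh$ is at least $0.7$. So $u_rh=u^-p$, where $u^-$ is lower triangular unipotent, $p\in P$, and both are bounded. For $z\in Y_0$, the point $a_su_rhz$ is therefore within $O(e^{-s})<\rho$ of $a_spz$. The latter is the image of $x_0$ under an element of $P$ of norm $\ll T^{7.5}$, so it lies outside $B(x,3\rho)$.

Call $y\in X$ \emph{good} if
\[
|w(0)|\ge\lambda\|w\|\quad\text{for all $w\in\rf$ with $\exp(w)y\in Y$ and $T^{-4}\le\|w\|\le\lambda$.}
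\]

\begin{lemma}\label{lem:good}
If $\inj(y)\ge1/R$, then $u_ry$ is good for all $r\in[0,1]$ outside a set of measure $O(R^{-1}\log T)$.
\end{lemma}

\begin{proof}
Let $\beta=\lambda^{1/2}$, and consider the slice
\[
E=\{w\in\rf:\|w\|\le\beta,\ u_r\exp(w)y\in Y\text{ for some }r\in[0,1]\}.
\]
If $E$ is empty, then all the points $u_ry$ are good. Otherwise let $E_0$ be a maximal $T^{-7}$-separated subset of $E$, and put $F=\beta^{-1}E_0$.

We claim that $F$ has thin projections at each ratio $S\in\{R,R^2,\dots,R^{m_0}\}$. Let $Q$ be an $S$-cube of side $\ell$, and put $b=\beta\ell$. We may assume that $Q$ contains at least two points of $F$, so $b\ge T^{-7}$. Fix $w_0\in E_0\cap\beta Q$. We have $\inj(\exp(w_0)y)\gg1/R$ and $b^c\le R^{-2}$. By~\eqref{eq:K}, the point
\[
y'=a_{\log(1/b)}u_r\exp(w_0)y
\]
lies in $K$ for a set of $r\in[0,1]$ of measure at least $0.9$. Fix such an $r$.

For $w\in E_0\cap\beta Q$ put $s_w=(w(r)-w_0(r))/b\in[-3,3]$. By~\eqref{eq:BCH} we have $\exp(w)\exp(-w_0)=\exp(w-w_0+O(\beta b))$. By~\eqref{eq:action}, $\Ad(a_{\log(1/b)}u_r)$ sends $w-w_0$ to $s_w+O(b)$, and it sends the error term to $O(\beta)$. Thus
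\[
d_X\bigl(a_{\log(1/b)}u_r\exp(w)y,\ v_{s_w}y'\bigr)\ll\beta .
\]
Consequently, if $|s-s_w|\le S^{-1-2\theta}$ and $r'\in[0,2]$, then
\[
d_X\bigl(a_{\log(S/b)}u_{r+br'}\exp(w)y,\ a_{\log S}u_{r'}v_sy'\bigr)\ll S\beta+S^{-2\theta}\ll\rho^2 .
\]
The first of these two points lies outside $B(x,2\rho)$, by~\eqref{eq:avoid} and the definition of $E$. So the second lies outside $B(x,\rho)$.

By Proposition~\ref{prop:thin}, the $S^{-1-2\theta}$-neighborhood of $\{s_w\}$ has measure at most $S^{-3\theta}$. A maximal $(2S)^{-1}$-separated subset of $\{s_w\}$ therefore has at most $S^{1-\theta}$ points, and the intervals of length $1/S$ centered at them cover $\{s_w\}$. The values at $r$ of the elements of $F\cap Q$ form a translate of $\{\ell s_w\}$. This proves the claim.

Now suppose that $r\in[0,1]$ and that $\tilde w$ witnesses that $u_ry$ is not good. Then $w=\Ad(u_{-r})\tilde w$ lies in $E$ and has $w(r)=\tilde w(0)$. So
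\[
\|w\|\gg T^{-4}\qquad\text{and}\qquad|w(r)|\ll\lambda\|w\| .
\]
Both estimates persist when $w$ is replaced by a point of $E_0$ within $T^{-7}$ of it. As $\lambda\le R^{-4m_0}$, it follows that $r\in\mathcal N_F(0,d,R^{-m_0})$ for some dyadic $d\in[T^{-5},1]$. There are $O(\log T)$ such $d$, and Proposition~\ref{prop:proj} applies to each.
\end{proof}

It follows that for every $s\ge t$,
\begin{equation}\label{eq:mostgood}
|\{r\in[0,1]:a_su_rx_0\text{ is not good}\}|\ll R^{-c}\log T .
\end{equation}
To see this, note that $u_{r'}a_su_r=a_su_{r+e^{-s}r'}$. So the left side differs by at most $e^{-s}$ from the measure of the set of $(r,r')\in[0,1]^2$ for which $u_{r'}a_su_rx_0$ is not good. Proposition~\ref{prop:nondiv} handles those $r$ with $\inj(a_su_rx_0)<1/R$, and Lemma~\ref{lem:good} handles the others.

\subsection*{Pulling back a cluster}
Fix $0<\eta\le0.1$ so small that $g\mapsto gy$ is injective on $\{\|g-I\|\le2\eta\}$ for all $y\in K$. Call $Z\subset X$ a \emph{$(\sigma,b)$-cluster} if for all $z,z'\in Z$ we can write $z'=h\exp(w)z$, where $h\in H$ and $w\in\rf$ satisfy
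\[
\|h-I\|\le\eta,\qquad|h_{12}|\le\sigma,\qquad\|w\|\le b .
\]
Thus $\sigma$ is the width of the cluster along $u_r$, and $b$ is its width transversal to $H$. Define $\tau$ by $e^\tau=\lambda^{-4}$.

\begin{lemma}\label{lem:pull}
There is $C_1\ge1$, depending only on $X$, with the following property. Let $Z$ be a $(\sigma,b)$-cluster with $T^{-3}\le b\le\lambda^6$ and $b^2\le\sigma$. Suppose that $a_{-\tau}Z$ consists of good points of $Y_0$. Then $a_{-\tau}Z$ is a union of at most $C_1\lambda^{-4}$ sets, each of which is a $(C_1\lambda^4\sigma,\lambda^2b)$-cluster.
\end{lemma}

\begin{proof}
Fix $z_0\in Z$, and write each $z\in Z$ as $h_z\exp(w_z)z_0$ as in the definition. Divide $Z$ into $O(\lambda^{-4})$ classes so that, within a class, each entry of $h_z$ varies by at most $\eta/10$ and the ratio $(h_z)_{21}/(h_z)_{22}$ varies by at most $\eta\lambda^4/10$.

Let $z,z'$ be in the same class. Multiplying out, we see that $h_{z'}h_z^{-1}$ is within $\eta/2$ of $I$. Its lower left entry is at most $\eta\lambda^4/2$ in absolute value, and its upper right entry at most $3\sigma$. By~\eqref{eq:BCH},
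\[
z'=h_{z'}\exp(w_{z'})\exp(-w_z)h_z^{-1}z=h\exp(w)z,
\]
where $h=h_{z'}h_z^{-1}+O(b^2)$ and $\|w\|\ll b$. Since $b^2\le\min\{\sigma,\lambda^{12}\}$, we get
\[
\|h-I\|\le\eta,\qquad|h_{21}|\le\eta\lambda^4,\qquad|h_{12}|\ll\sigma .
\]

Put $\tilde h=a_{-\tau}ha_\tau$ and $\tilde w=\Ad(a_{-\tau})w$. Then $a_{-\tau}z'=\tilde h\exp(\tilde w)a_{-\tau}z$, and
\[
\|\tilde h-I\|\le\eta,\qquad|\tilde h_{12}|\ll\lambda^4\sigma,\qquad|\tilde w(0)|\ll\lambda^4b,\qquad\|\tilde w\|\ll\lambda^{-4}b\le\lambda^2 .
\]
The point $\exp(\tilde w)a_{-\tau}z=\tilde h^{-1}a_{-\tau}z'$ lies in $Y$, and $a_{-\tau}z$ is good. So either $\|\tilde w\|<T^{-4}$, or $\|\tilde w\|\le\lambda^{-1}|\tilde w(0)|\ll\lambda^3b$. In both cases $\|\tilde w\|\le\lambda^2b$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now iterate Lemma~\ref{lem:pull}. At each step the factor $\lambda^4$ lost by choosing one cluster is recovered in the width $\sigma$, so the number of returns drops only by a constant factor.

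\subsection{Proof of Proposition~\ref{prop:main}}
Keep the notation of \S\ref{sec:clusters}. Put
\[
b_j=\lambda^{6+2j},\qquad\sigma_j=(C_1\lambda^4)^j\ge b_j^2,
\]
and let $n$ be the least integer with $b_n\le T^{-3}$. Then $e^{n\tau}=\lambda^{-4n}\le T^6$. Hence $e^{t+n\tau}\le T^7$, and~\eqref{eq:RT} gives $n\le\log T/\log R\le(\log R)/C_0$.

Let $J$ be the set of $r\in[0,1]$ for which $a_{t+j\tau}u_rx_0$ is good for all $0\le j\le n$ and lies in $K$ for $j=0$ and $j=n$. By~\eqref{eq:K} and~\eqref{eq:mostgood},
\[
|J|\ge0.8-O\bigl(R^{-c}(\log R)^3\bigr)\ge1/2 .
\]

Covering $K$ by small balls, we write it as a union of $O(b_0^{-6})$ sets that are $(\sigma_0,b_0)$-clusters. So there is $J_0\subset J$ with $|J_0|\gg\lambda^{36}$ such that $\{a_{t+n\tau}u_rx_0:r\in J_0\}$ is a $(\sigma_0,b_0)$-cluster. Apply Lemma~\ref{lem:pull} $n$ times, each time keeping the cluster whose set of parameters has the largest measure. We obtain $J_n\subset J_0$ with
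\[
|J_n|\gg\lambda^{36}(\lambda^4/C_1)^n=\lambda^{36}C_1^{-2n}\sigma_n
\]
such that $\{a_tu_rx_0:r\in J_n\}$ is a $(\sigma_n,T^{-3})$-cluster contained in $K$.

Let $r,r'\in J_n$ with $|r-r'|\le\eta e^{-t}$, and put $y=a_tu_rx_0$. Then $u_{e^t(r'-r)}y=h\exp(w)y$ with $h,w$ as in the definition of a cluster. By the choice of $\eta$ we have $u_{e^t(r'-r)}=h\exp(w)$. Hence $w=0$ and $e^t|r'-r|=|h_{12}|\le\sigma_n$.

It follows that $J_n$ meets each interval of length $2e^{-t}$ in a set of measure $\ll\sigma_ne^{-t}$. A maximal $e^{-t}$-separated subset $\Sigma\subset J_n$ therefore satisfies
\[
\#\Sigma\gg e^t|J_n|/\sigma_n\gg\lambda^{36}C_1^{-2n}e^t .
\]
If $C_0\ge2\log C_1$, then $C_1^{2n}\le R\le\lambda^{-1}$, and so $\#\Sigma\ge\lambda^{40}e^t=e^{0.9t}$. Thus $x_0$ has many $(t,T^{-3})$-returns. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\Gamma$ as in \S\ref{sec:closing}, and let $C_X$ be large. Then $\inj(x_0)\ge T^{-c/2}$, so~\eqref{eq:K} gives $p\in P$ with $\|p\|\le T^{1/4}$ and $x_1=px_0\in K$. With $D$ as in Proposition~\ref{prop:closing}, put
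\[
R=\lfloor T^{\delta/(400mD)}\rfloor,\qquad t=400m\log R,\qquad\kappa=\frac{\theta}{1000mD}.
\]
Then $e^{Dt}\le T^\delta$. Since $\log T\ge C_X\delta^{-2}$, the number $t$ is large, \eqref{eq:RT} holds, and $3R^{-\theta}\le T^{-\kappa\delta}$.

Suppose that statement~(1) of the theorem fails at some $x\in X_{T^{-\kappa\delta}}$. Then $x\in X_{R^{-\theta}}$. As $B_P(e,T^8)p\subset B_P(e,T^9)$, the set $B_P(e,T^8).x_1$ misses $B(x,3R^{-\theta})$. By Proposition~\ref{prop:main}, $x_1$ has many $(t,T^{-3})$-returns. Proposition~\ref{prop:closing} then gives a periodic orbit $Hx''$ with
\[
\vol(Hx'')\le T^\delta\qquad\text{and}\qquad d_X(x'',x_1)\le T^{\delta-3}.
\]
The point $x'=p^{-1}x''$ lies on the same orbit, and $d_X(x',x_0)\ll T^{1/2}T^{\delta-3}\le T^{-2}$. So statement~(2) holds. \qed

\begin{thebibliography}{99}

\bibitem{BGS} K.~Bara\'nski, Y.~Gutman, and A.~\'Spiewak, \emph{Regularity of almost-surely injective projections in Euclidean spaces}, arXiv:2301.11918.

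\bibitem{BH} T.~B\'enard and W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, preprint, 2024.

\bibitem{Borel} A.~Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.

\bibitem{Bourgain} J.~Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{Dani} S.~G.~Dani, \emph{On orbits of unipotent flows on homogeneous spaces}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 25--34.

\bibitem{EMV} M.~Einsiedler, G.~Margulis, and A.~Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. \textbf{177} (2009), 137--212.

\bibitem{FO} K.~F\"assler and T.~Orponen, \emph{On restricted families of projections in $\R^3$}, arXiv:1302.6550.

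\bibitem{Fraser} J.~M.~Fraser, \emph{Distance sets, orthogonal projections, and passing to weak tangents}, arXiv:1703.06900.

\bibitem{GGW} S.~Gan, S.~Guo, and H.~Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. \textbf{12} (2024).

\bibitem{KOV} A.~K\"aenm\"aki, T.~Orponen, and L.~Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{KM} D.~Kleinbock and G.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Sinai's Moscow Seminar on Dynamical Systems, Amer. Math. Soc. Transl. Ser.~2, vol.~171, 1996, 141--172.

\bibitem{KMi} D.~Kleinbock and S.~Mirzadeh, \emph{Dimension estimates for the set of points with non-dense orbit in homogeneous spaces}, Math. Z. \textbf{295} (2020); arXiv:1710.04898.

\bibitem{Lin} Z.~Lin, \emph{Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.

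\bibitem{LMar} E.~Lindenstrauss and G.~Margulis, \emph{Effective estimates on indefinite ternary forms}, Israel J. Math. \textbf{203} (2014), 445--499.

\bibitem{LM} E.~Lindenstrauss and A.~Mohammadi, \emph{Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$}, Invent. Math. \textbf{231} (2023), 1141--1237; arXiv:2112.14562.

\bibitem{LMW} E.~Lindenstrauss, A.~Mohammadi, and Z.~Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, arXiv:2211.11099.

\bibitem{LMWY} E.~Lindenstrauss, A.~Mohammadi, Z.~Wang, and L.~Yang, \emph{Effective equidistribution in rank 2 homogeneous spaces and values of quadratic forms}, preprint, 2025.

\bibitem{LMY} E.~Lindenstrauss, A.~Mohammadi, and L.~Yang, \emph{Polynomially effective equidistribution for unipotent orbits in products of $\SL_2$ factors}, arXiv:2601.09983.

\bibitem{MT} G.~Margulis and G.~Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. \textbf{116} (1994), 347--392.

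\bibitem{OR} E.~Olson and J.~Robinson, \emph{Almost bi-Lipschitz embeddings and almost homogeneous sets}, arXiv:0705.0424.

\bibitem{Ratner} M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem{Venkatesh} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem{Wolff} T.~Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
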